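# Hawking radiation in optics for any dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical Hawking temperature is usually derived by neglecting dispersion or by approximating it near the horizon. We remove these approximations for light travelling in one direction along a monotonic front of refractive index. The dispersion and the absorption are arbitrary measurable functions of frequency, they may change along the fibre, and the front may evolve at any rate. We prove that the correlation function of the emitted light differs from Hawking's by at most a weighted norm of the low-frequency dispersion, uniformly in the length of the fibre. The behaviour of the material above a frequency $\Lambda$ contributes less than any power of $1/\Lambda$. For a pulse, which has two horizons, this holds up to lengths of order $\ln\Lambda$, and an example shows that this order cannot be improved.

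## 1 Introduction

In 1974, Stephen Hawking found that black holes radiate [1]. His calculation follows each emitted wave back in time to frequencies at which no known theory applies. The laboratory horizons proposed by William Unruh [2] turn this difficulty into a definite question, because every material is dispersive at high frequencies [3]. How much of the effect depends on that dispersion?

In optics, the horizon is a change $\delta n$ of refractive index that travels along a fibre [4], and its stimulated emission has been measured [5,6]. Raul Aguero-Santacruz and David Bermudez [7] presented a derivation for general non-dispersive systems under the three conditions of Matt Visser [8]: an apparent horizon, non-zero surface gravity and slow evolution. In a fibre it gives the temperature of Ref. [4],

$$k_BT=\frac{\hbar\alpha}{2\pi},\qquad \alpha=\frac1{\delta n}\frac{d\,\delta n}{d\tau}\bigg|_{\text{horizon}},\tag{1}$$

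where $\tau$ is the retarded time. They included dispersion through a first-order approximation around the horizon.

There is much evidence that this law is robust. It comes from numerical solutions and asymptotic methods [9–14], from models with dissipation [15], and from exact solutions for special profiles [16,17]. Recently, Del Porro, Liberati and Schneider treated all even, convex, polynomially bounded superluminal dispersion relations on a stationary monotonic flow, in the low-energy and adiabatic limits [18]. To our knowledge, none of these works gives a rigorous error bound, or one that is uniform over dispersion relations and evolving backgrounds.

Such a bound cannot be taken for granted. Unruh and Schützhold found counterexamples to universality and proposed conditions for it, including adiabatic evolution at high frequencies [19]. Akhmedov and colleagues found dispersion relations that switch off the radiation of a Schwarzschild black hole [20]. Two horizons can even form a laser [21].

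In this work we prove such a bound for the unidirectional propagation equation used in Ref. [7]. We trace the detector back in time, as Fredenhagen and Haag did [22], and estimate it with a positive commutator in the manner of Kato [23], a relative of the red-shift estimate for black holes [24]. The new point is that both the pair creation and the norm that controls it can be written so that the dispersion relation drops out.

Section 2 describes the model, and Section 3 recalls its solution without dispersion. Section 4 contains the general theorem and its proof. We apply it to optical fronts in Section 5 and treat pulses in Section 6. Section 7 gives our conclusions.

## 2 Quantum light in a dispersive fibre

A pump of speed $V$ produces a given index change $\delta n(\tau,\zeta)$, where $\tau=t-z/V$ and $\zeta=z/V$. A weak field obeys the linearised unidirectional pulse propagation equation [7,25]

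$$i\partial_zE_\omega+\Big(\frac{n(\omega)\omega}{c}+\frac{i\gamma(\omega)}{V}\Big)E_\omega+\frac{\omega n_0}{c\,n(\omega)}(\delta n\,E)_\omega=0,\tag{2}$$

where $n$ is real, $n_0=n(0)$, and $\gamma$ describes absorption. We divide $E_\omega$ by $a=\sqrt{n_0/n}$, keep the letter $E$, and pass to the co-moving frame:

$$\partial_\zeta E+\partial_\tau\big[(a\,u\,a+m)E\big]+\gamma E=\xi,\tag{3}$$

$$u=\frac Vc(n_0+\delta n)-1,\qquad m=\frac{Vn}{c}-1-a^2\Big(\frac{Vn_0}{c}-1\Big).\tag{4}$$

Functions of frequency act as functions of $\hat\omega=i\partial_\tau$. We have added the vacuum noise $\xi$ that accompanies the loss. We measure $\tau$ in units of the rise time of $\delta n$, and $\zeta$ in units that make $u$ of order one.

From now on Eq. (3) is the model. A *medium* is any triple $m,\gamma,a$ of real measurable functions of $(\omega,\zeta)$, even in $\omega$ and locally integrable in $\zeta$, with $\gamma\ge0$ and $|a|\le a_0$ for some $a_0\ge1$. No continuity or growth condition is imposed. The profile $u$ is smooth in $\tau$ and piecewise continuous in $\zeta$. Primes denote $\partial_\tau$.

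The field is quantised as

$$E(\tau)=\int_0^\infty\sqrt{\frac{\omega}{2\pi}}\,\big(b_\omega e^{-i\omega\tau}+b_\omega^\dagger e^{i\omega\tau}\big)\,d\omega\tag{5}$$

and enters the fibre at $\zeta=0$ in the vacuum of the $b_\omega$. At the exit $\zeta=Z$ its state is Gaussian and is determined by

$$G(\tau_1,\tau_2)=\langle:\!E(\tau_1)E(\tau_2)\!:\rangle .$$

The emitted power is $\hbar G(\tau,\tau)/2$.

Let $(f_1,f_2)=\int f_1f_2\,d\tau$ for real functions. We describe a detector at the exit by a test function $f$ and evolve it backwards in $s=Z-\zeta$:

$$\partial_sf=\mathcal Lf\equiv(a\,u\,a+m)f'-\gamma f.\tag{6}$$

By Eq. (3), the measured field is $(f(Z),E(0))+\int_0^Z(f,\xi)\,ds$. The symmetrised covariance is $|\hat\omega|/2$ for the vacuum and $\gamma|\hat\omega|$ per unit length for the noise. The smeared correlation function is therefore

$$G(f_1,f_2)=\tfrac12(f_1,|\hat\omega|f_2)\Big|_{s=0}^{s=Z}+\int_0^Z(f_1,\gamma|\hat\omega|f_2)\,ds.\tag{7}$$

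For an even weight $w(\omega)$, Eq. (6) gives

$$\frac{d}{ds}(f_1,wf_2)=B_w(af_1,af_2)-2(f_1,\gamma wf_2),\tag{8}$$

where $B_w(\phi_1,\phi_2)=(u\phi_1',w\phi_2)+(w\phi_1,u\phi_2')$. The dispersion $m$ is absent because $m\partial_\tau$ is antisymmetric and commutes with $w$. In particular,

$$G(f_1,f_2)=\tfrac12\int_0^ZB_{|\omega|}(af_1,af_2)\,ds.\tag{9}$$

To justify these steps for a rough medium, we assume for now that $a$ vanishes above some frequency $\Omega$. Then $aua\,\partial_\tau$ is bounded on every Sobolev space, and the other terms of Eq. (6) generate multipliers of modulus at most one. The Dyson series converges, $af$ is smooth, and Eq. (8) follows by integrating frequency by frequency. No constant will depend on $\Omega$, and we remove this cut-off at the end of Section 4.

## 3 Hawking radiation without dispersion

The results of this section are standard [26,27]. For $m=\gamma=0$ and $a=1$, Eq. (6) is a transport equation, and no cut-off is needed. A point detector $f(0)=\delta_\tau$ evolves into

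$$f^0(s)=J_s\,\delta_{X_s},\qquad \frac{dX_s}{ds}=-u(X_s,Z-s),\qquad X_0=\tau,\tag{10}$$

where $J_s=\partial_\tau X_s=\exp(-\int_0^su')$ is the red-shift factor of the ray. The correlation function is $G_0=\Gamma[X_Z]$, with

$$\Gamma[X]=-\frac1{2\pi}\left[\frac{X'(\tau_1)X'(\tau_2)}{(X(\tau_1)-X(\tau_2))^2}-\frac1{(\tau_1-\tau_2)^2}\right].\tag{11}$$

Suppose that $u$ is stationary and has a black-hole horizon at the origin, so $u(0)=0$ and $u'(0)=\kappa>0$. On the largest interval around the origin containing no other zero, define $Y$ by $uY'=\kappa Y$ and $Y'(0)=1$. Then $X_Z=Y^{-1}(e^{-\kappa Z}Y)$. Eq. (11) is unchanged by rescaling $X$, and it obeys

$$\Gamma[F\circ X]=\Gamma[X]+X'(\tau_1)X'(\tau_2)\,\Gamma[F](X(\tau_1),X(\tau_2)).$$

It follows that, uniformly on compact sets,

$$G_0=G_H+O(e^{-2\kappa Z}),\qquad G_H\equiv\Gamma[Y].\tag{12}$$

This is Hawking's state. For points on opposite sides of the horizon, $G_H$ contains the correlation between the radiation and its partners. Far outside, suppose that $u$ tends smoothly to a constant $u_-<0$. As $\tau_1,\tau_2\to-\infty$ at fixed separation,

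$$G_H\to\frac1\pi\int_0^\infty\frac{\omega\cos\omega(\tau_1-\tau_2)}{e^{2\pi\omega/\alpha}-1}\,d\omega,\qquad\alpha=\frac{\kappa}{|u_-|}.\tag{13}$$

If $\delta n$ vanishes ahead of the pump, this is the Planck spectrum with the temperature (1).

## 4 General theory of dispersive horizons

We call $u$ a *front* if there are constants $M_j$ such that, for all $\tau$ and $\zeta$,

$$|u|\le M_0,\qquad0\le u'\le M_1,\qquad|\partial_\tau^ju|\le M_j\,u'\quad(j\ge2).\tag{14}$$

Examples are $\tanh\tau$, $\arctan\tau$, and any bounded increasing function convolved with $\operatorname{sech}^2\tau$. There is no condition on $\partial_\zeta u$.

Write $\langle\omega\rangle=\sqrt{1+\omega^2}$. To measure the dispersion, we take a measurable even function $0\le\Delta(\omega)\le1$ such that

$$|m|+|a-1|+\gamma/\langle\omega\rangle\le\Delta(\omega)\quad\text{for all }\zeta,\text{ wherever }\Delta(\omega)<1 .$$

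Nothing is required where $\Delta=1$. We define

$$\varepsilon_k^2=\int\Delta(\omega)^2\langle\omega\rangle^{2-2k}\,d\omega,\qquad R(\tau)=1+\int_0^ZJ_s(\tau)\,ds.\tag{15}$$

**Theorem 1.** *Let $u$ be a front. The following bounds hold for every medium and every length $Z$, with constants that depend only on $a_0$, the $M_j$, and the integer $k$ or $N$.*

*(a) For every $k\ge1$,*

$$|G(f_1,f_2)|\le C\,\|f_1\|_{H^{-k}}\|f_2\|_{H^{-k}}.\tag{16}$$

*In particular, $G(\tau_1,\tau_2)$ is smooth and uniformly bounded.*

*(b) For every $k\ge2$,*

$$|G(\tau_1,\tau_2)-G_0(\tau_1,\tau_2)|\le C\,\varepsilon_k\,[R(\tau_1)+R(\tau_2)].\tag{17}$$

*(c) If two media coincide for $|\omega|\le\Lambda$, with $\Lambda\ge1$, then for every $N$ their correlation functions satisfy*

$$|G(\tau_1,\tau_2)-\tilde G(\tau_1,\tau_2)|\le CZ\Lambda^{-N}.\tag{18}$$

The physical idea is as follows. Backwards in time, a front only shifts light to higher frequencies. Dispersion can carry a wave anywhere but cannot change its frequency. Pairs are created only at low frequencies and only on the slope of the front, so each wave has a finite opportunity to take part. The proof makes these statements exact.

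**A norm that decreases.** Let $P=1+(\ell\hat\omega)^{2k}$, with $0<\ell\le1$ to be chosen, and let $\|f\|_k^2=(f,P^{-1}f)$. This norm is equivalent to that of $H^{-k}$. For a smooth $\phi$, put

$$\Phi=P^{-1}\phi,\qquad I_j=\ell^{2j}\int u'\,(\Phi^{(j)})^2\,d\tau .$$

Integrating by parts $k$ times gives

$$B_{1/P}(\phi,\phi)=2\int u\Phi\Phi'+2\ell^{2k}\int(u\Phi)^{(k)}\Phi^{(k+1)}.$$

We expand by the Leibniz rule and integrate by parts once more:

$$B_{1/P}(\phi,\phi)=-I_0-(2k+1)I_k-2\ell^{2k}\sum_{j=1}^k\binom{k+1}{j+1}\int u^{(j+1)}\Phi^{(k-j)}\Phi^{(k)}.\tag{19}$$

Set $M=\max(1,M_2,\dots,M_{k+1})$, $\ell=2^{-k-4}/M$ and $I_*=\max_{0\le j\le k}I_j$. For $0<j<k$, one integration by parts and Eq. (14) give

$$I_j\le\tfrac12(I_{j-1}+I_{j+1})+M\ell I_* .$$

The sequence $I_j-M\ell I_*\,j(k-j)$ is thus convex and takes its maximum at an end point. Since $M\ell k^2/4\le1/2$, we obtain $I_*\le2(I_0+I_k)$. The last term of Eq. (19) is then at most $2^{k+2}M\ell I_*\le\frac12(I_0+I_k)$ in modulus. Hence $B_{1/P}(\phi,\phi)\le-\frac12I_0$.

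Write $I_0[\phi]$ to show the argument. If $\partial_sf=\mathcal Lf+\sigma$ with a source $\sigma$, Eq. (8) now yields

$$\frac{d}{ds}\|f\|_k^2+\mathcal D[f]\le2\|f\|_k\|\sigma\|_k,\qquad\mathcal D[f]=\tfrac12I_0[af]+2(f,\gamma P^{-1}f).\tag{20}$$

For a whole history $f(s)$ we define $|||f|||^2=\sup_s\|f\|_k^2+\int_0^Z\mathcal D[f]\,ds$. Integration of Eq. (20) gives

$$|||f|||\le2\Big(\|f(0)\|_k+\int_0^Z\|\sigma\|_k\,ds\Big).\tag{21}$$

**A local formula for the emission.** The operator $|\hat\omega|$ is $\partial_\tau$ followed by principal-value convolution with $1/(\pi\tau)$. Choose a smooth even $\rho$, supported in $[-1,1]$ and equal to one near zero. We split $|\omega|=p(\omega)+r(\omega)$, where $p$ is obtained by replacing the kernel with $\rho(\tau)/(\pi\tau)$.

The kernel of $r$ is $[(1-\rho)/(\pi\tau)]'$. It is integrable together with all its derivatives, so $|r|\le C/P$. Using Eq. (8) with $w=r$ in Eq. (9), we find $G(f_1,f_2)=\mathcal G[f_1,f_2]$, where

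$$\mathcal G[f_1,f_2]=\tfrac12(f_1,rf_2)\Big|_0^Z+\int_0^Z\Big[(f_1,\gamma rf_2)+\tfrac12B_p(af_1,af_2)\Big]ds.\tag{22}$$

We use this as the definition of $\mathcal G$ for any two histories, whether or not they solve Eq. (6).

The kernel of $p$ is the derivative of an odd kernel, which gives

$$B_p(\phi_1,\phi_2)=\iint b(x,y)\,\phi_1'(x)\phi_2'(y)\,dx\,dy,$$

$$b(x,y)=\rho(x-y)\frac{u(x)-u(y)}{\pi(x-y)}=\frac{\rho(x-y)}{\pi}\int_0^1u'\big(y+t(x-y)\big)\,dt .$$

By Eq. (14), $u'$ changes by at most a factor $e^{M_2}$ over a unit distance. Every derivative of $b$ is therefore bounded by $C\sqrt{u'(x)u'(y)}$ and vanishes for $|x-y|>1$. We insert $\phi_i=P\Phi_i$, move all derivatives onto $b$, and apply the Cauchy–Schwarz inequality:

$$|B_p(\phi_1,\phi_2)|\le C\sqrt{I_0[\phi_1]I_0[\phi_2]}\le C'\|\phi_1\|_k\|\phi_2\|_k.\tag{23}$$

Each term of Eq. (22) is now controlled by a term of the norm, so

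$$|\mathcal G[f_1,f_2]|\le C\,|||f_1|||\;|||f_2|||.\tag{24}$$

Together with Eq. (21) for $\sigma=0$, this proves (a). Since $\delta_\tau\in H^{-1}$, Eq. (22) extends by continuity to point detectors. The same argument applies to the dispersionless medium, whose solutions are smooth for smooth data.

**Comparison with Hawking's state.** Let $\Pi$ project onto the frequencies with $\Delta<1$. We compare the exact history $f$ of a point detector with $h=\Pi f^0$, where $f^0$ is given by Eq. (10). The difference $e=f-h$ starts from $(1-\Pi)\delta_\tau$ and solves $\partial_se=\mathcal Le+\sigma$, with

$$\sigma=(m\partial_\tau-\gamma)h+(a-\Pi)\,u\,\partial_\tau f^0+a\,u\,q',\qquad q=(a\Pi-1)f^0.\tag{25}$$

The Fourier transform of $f^0$ has modulus $J_s$, and that of $u\partial_\tau f^0$ is at most $C\langle\omega\rangle J_s$. Also, $|a-\Pi|\le a_0\Delta$ and $|a\Pi-1|\le\Delta$. Consequently, the first two terms of $\sigma$, and $q'$ itself, have Fourier transforms bounded by $C\langle\omega\rangle\Delta J_s$. Multiplication by $u$ is bounded on $H^{-k}$, so

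$$\|\sigma\|_k+\|q\|_k+\|h-f^0\|_k\le C\varepsilon_kJ_s .$$

Eq. (21) then gives $|||e|||\le C\varepsilon_kR(\tau)$, while $|||f|||\le C$.

For two detectors at $\tau_1$ and $\tau_2$, bilinearity gives

$$\mathcal G[f_1,f_2]-\mathcal G[h_1,h_2]=\mathcal G[e_1,f_2]+\mathcal G[f_1,e_2]-\mathcal G[e_1,e_2].\tag{26}$$

With $R_i=R(\tau_i)$, this is at most $C(\varepsilon_kR_1+\varepsilon_kR_2+\varepsilon_k^2R_1R_2)$ in modulus.

It remains to compare $\mathcal G[h_1,h_2]$ with $G_0$, which is Eq. (22) with $a=1$, $\gamma=0$ and histories $f_i^0$. Each of its three terms changes by at most $C\varepsilon_kJ_s(\tau_1)J_s(\tau_2)$, at the end points or under the integral:

1. For the boundary term, we use the bound on $h-f^0$.
2. For the loss term, we use $\int_{\Delta<1}\gamma|r|\,d\omega\le C\int\Delta\langle\omega\rangle^{1-2k}d\omega\le C'\varepsilon_k$.
3. For $B_p$, we use $ah-f^0=q$ and Eq. (23).

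Since $J_s\le1$ for a front, these contribute at most $C\varepsilon_kR_1$. This proves (b) when $\varepsilon_kR_2\le1$. In the opposite case, (b) follows from (a) applied to $G$ and $G_0$.

**Comparison of two media.** Replace $a$ by $a_\Lambda=a\,\mathbf 1_{|\omega|\le\Lambda}$, keeping $m$ and $\gamma$, and call the resulting correlation function $G_\Lambda$. The band $|\omega|\le\Lambda$ now evolves on its own. By Eq. (9), $G_\Lambda$ depends only on the medium in this band, so it suffices to compare $G$ with $G_\Lambda$.

Let $f_\Lambda$ be the history of a point detector in the truncated medium. Eq. (21) with $k=1$ gives $\|f_\Lambda\|_1\le C$. The difference $e=f-f_\Lambda$ starts from zero and solves $\partial_se=\mathcal Le+\sigma$, with

$$\sigma=(a-a_\Lambda)\,u\,(af_\Lambda)'+a_\Lambda u\,[(a-a_\Lambda)f_\Lambda]'.$$

Each term contains a factor supported above $\Lambda$, so $\|\sigma\|_k\le C\Lambda^{2-k}$ for $k\ge2$. Thus $|||e|||\le C\eta$, where $\eta=Z\Lambda^{2-k}$.

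Eq. (26) with $f_\Lambda$ in place of $h$ gives an error $C(\eta+\eta^2)$. Changing $a$ to $a_\Lambda$ in Eq. (22) costs a further $CZ\Lambda^{1-k}$, by Eq. (23). Taking $k=N+2$ proves (c) for $\eta\le1$, and (a) covers $\eta>1$.

Finally, (c) shows that $G$ converges uniformly as the auxiliary cut-off $\Omega$ tends to infinity. This limit defines $G$ for a general medium, and all three bounds pass to it. When the equation without cut-off has smooth solutions, the same comparison shows that they give this limit. The proof is complete. ∎

## 5 Hawking radiation from optical fronts

Consider a stationary front with a horizon at the origin. Here $J_s=u(X_s)/u(\tau)$, so $R\le1+\tau/u(\tau)$ for every $Z$. Eqs. (12) and (17) give

$$|G-G_H|\le C\varepsilon_k\left[2+\frac{\tau_1}{u(\tau_1)}+\frac{\tau_2}{u(\tau_2)}\right]+O(e^{-2\kappa Z}),\tag{27}$$

where the last term is independent of the medium and uniform on compact sets. This covers both the radiation and its correlation with the partners. In a long fibre, the light at distances $1\ll-\tau\ll1/\varepsilon_k$ from the horizon has the Planck spectrum (13) with the temperature (1).

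The size of the error can be read from Eq. (15):

1. If $|m|+|a-1|+\gamma/\langle\omega\rangle\le\omega^2/\Lambda^2$ below $\Lambda$, then $\varepsilon_4\le\sqrt{3\pi/8}\,\Lambda^{-2}$, whatever happens above $\Lambda$.
2. If the medium is dispersionless below $\Lambda$, then $\varepsilon_k\le C\Lambda^{3/2-k}$ for every $k$. The error is smaller than any power of $1/\Lambda$.
3. A defect of any strength, confined to a band of width $W\le1$ around $\pm\omega_0$, contributes at most $C\sqrt W\,\langle\omega_0\rangle^{1-k}$.

The first power of $\varepsilon_k$ cannot be improved. A small constant $m$ has $\varepsilon_k\propto|m|$ and simply shifts $u$. For $u=\tanh\tau$, it changes $\alpha$ from $1$ to $1+m$.

Stationarity is not needed for a bound uniform in $Z$. Suppose that, at every $\zeta$,

$$u\le-u_1\ \text{ for }\tau\le-L,\qquad u\ge u_1\ \text{ for }\tau\ge L,\qquad u'\ge\kappa_1\ \text{ for }|\tau|\le L,$$

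with positive constants. Each backward ray enters $[-L,L]$ within a time $|\tau|/u_1$ and stays there. Afterwards $J_s$ decays at least at the rate $\kappa_1$, so

$$R(\tau)\le1+|\tau|/u_1+1/\kappa_1 .$$

The emission is then given by the ray formula (11) with error $O(\varepsilon_k)$, however violently the front changes. Slow evolution is needed only to make that formula Planckian, as in the non-dispersive theory [28].

The local dispersion relation of Ref. [20] has the form $\omega'=u\,g(\omega)$, with $\omega'$ the co-moving frequency. In our notation this is $m=0$ and $a^2=g(\omega)/\omega$. Eq. (27) shows that the radiation of a front never switches off for such media, even with a sharp frequency cut-off. There is no contradiction, because the Schwarzschild profile used there is singular and violates Eq. (14).

Small $\varepsilon_k$ requires $|n(\omega)-n_0|\ll\delta n$ over most of the bandwidth of the front. Present experiments are in the opposite regime of strong dispersion [6], where (b) gives no useful information. Parts (a) and (c) still apply to a front in such a fibre. It cannot lase, its power is bounded independently of the dispersion, and for lengths polynomial in $\Lambda$ its emission is insensitive to the material above $\Lambda$.

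## 6 Hawking radiation from optical pulses

A pulse also has a trailing edge, with $u'<0$ and a white-hole horizon. Traced backwards, light can reach this edge and return to low frequencies. This takes a logarithmic time.

**Theorem 2.** *Let $u$ and all its $\tau$-derivatives be uniformly bounded, with $a_0^2u'\ge-\mu$ for some $\mu>0$. For every medium and every $k\ge2$,*

$$|G-G_0|\le C(x+x^2),\qquad x=\varepsilon_k\,e^{(k+2)\mu Z},\tag{28}$$

*where $C$ depends only on $k$, $a_0$, $\mu$ and the bounds on $u$. If the medium is dispersionless below $\Lambda$ and $\theta<1$ is fixed, the error is therefore $O(\Lambda^{-N})$ for every $N$ whenever $Z\le\theta\mu^{-1}\ln\Lambda$. On the other hand, there are such media, and a pulse with $\mu=1$, for which $G-G_0$ does not tend to zero at $Z=6\ln\Lambda+1$.*

Eq. (19) did not use monotonicity. Its first two terms are now at most $(2k+1)\mu\|f\|_k^2$ when $\phi=af$. By Plancherel's theorem, its last term is at most $C\ell\|f\|_k^2$. For small $\ell$ we obtain

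$$\frac{d}{ds}\|f\|_k^2+2(f,\gamma P^{-1}f)\le(2k+2)\mu\|f\|_k^2+2\|f\|_k\|\sigma\|_k .$$

Replace $\frac12I_0[af]$ by $\|f\|_k^2$ in the definition of $\mathcal D$. All derivatives of $b$ are bounded, so the outer inequality of Eq. (23) still holds, and with it Eq. (24).

The estimate of the source (25) is unchanged, except that now $J_s\le e^{\mu s}$. Gronwall's inequality gives $|||e|||\le C\varepsilon_ke^{(k+1)\mu Z}$, and directly $|||h|||\le Ce^{\mu Z}$. Hence

$$\big|\mathcal G[f_1,f_2]-\mathcal G[h_1,h_2]\big|=\big|\mathcal G[e_1,h_2]+\mathcal G[h_1,e_2]+\mathcal G[e_1,e_2]\big|\le C(x+x^2).$$

The three-term comparison of Section 4 gives $|\mathcal G[h_1,h_2]-G_0|\le C\varepsilon_ke^{2\mu Z}$, which proves Eq. (28). The cut-off $\Omega$ is removed as before, now with constants depending on $Z$. For a medium that is dispersionless below $\Lambda$, we have $x\le C\Lambda^{3/2-k+\theta(k+2)}$, and we take $k$ large.

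For the example, fix $L_0\ge1$ and $L=2L_0+2$. Take a smooth pulse with $|u'|\le1$ such that

$$u=\tanh\tau\quad(\tau\le L_0),\qquad u=-\tanh(\tau-L)\quad(\tau\ge L_0+2).$$

Then $u(\tau+L)=-u(\tau)$ on $K=[-L_0,L_0]$. The fibre has $a=1$ and $\gamma=0$. It consists of two dispersionless sections of length $T$ carrying this pulse, separated by a section of unit length with $u=0$ and $m=-L\,\mathbf 1_{|\omega|>\Lambda}$. The middle section is a delay line that acts only above $\Lambda$.

Choose a smooth detector $f$ supported in $K$ with $G_H(f,f)\ne0$, and follow it backwards.

1. The first section compresses it at the black-hole horizon into a function $f_T$ with $\|f_T\|_{L^1}\le Ce^{-T}$.
2. The delay line turns this into $f_T(\tau-L)+q$. The remainder $q$ lies below $\Lambda$ and satisfies $(q,|\hat\omega|q)^{1/2}\le C\Lambda e^{-T}$.
3. In the last section the velocity on $K+L$ is reversed, so $f_T(\tau-L)$ evolves exactly into $f(\tau-L)$. The $L^2$ norms of $q$ and $q'$ each grow by at most $e^{T/2}$. By interpolation, so does $(q,|\hat\omega|q)^{1/2}$.

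Translation does not change $(f,|\hat\omega|f)$. With $T=3\ln\Lambda$, Eq. (7) therefore gives

$$G(f,f)=O(\Lambda e^{-T/2})=O(\Lambda^{-1/2}).$$

Meanwhile $G_0(f,f)\to G_H(f,f)\neq0$ by Eq. (12). The white hole has cancelled the Hawking signal at this detector. ∎

Thus a stationary pulse reaches Hawking's state near its black-hole horizon within the window of Theorem 2. Beyond lengths of order $\ln\Lambda$, its emission can depend on the ultraviolet dispersion.

## 7 Conclusion

We derived Hawking radiation for a monotonic optical front without linearising the profile and without assuming slow evolution. The dispersion and absorption were arbitrary, and the error was bounded uniformly in the length of the fibre by a weighted norm of their low-frequency part. For pulses, we showed that the same insensitivity lasts for a logarithmic length and can then fail.

The results concern the linear unidirectional equation (3), with a prescribed pump and absorption at zero temperature. They do not include backscattering or backreaction, and they do not give the spectrum in the strongly dispersive regime. Within this model, they support the view of Ref. [7] that the optical effect is Hawking radiation itself: a front with a horizon and weak low-frequency dispersion emits it, whatever the material does at high frequencies.

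## References

[1] S. W. Hawking, Nature **248**, 30 (1974).

[2] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[3] T. Jacobson, Phys. Rev. D **44**, 1731 (1991).

[4] T. G. Philbin et al., Science **319**, 1367 (2008).

[5] J. Drori, Y. Rosenberg, D. Bermudez, Y. Silberberg and U. Leonhardt, Phys. Rev. Lett. **122**, 010404 (2019).

[6] L. M. Procopio, R. Aguero-Santacruz, D. Bermudez and U. Leonhardt, arXiv:2607.01118 (2026).

[7] R. Aguero-Santacruz and D. Bermudez, *Hawking radiation in optics and beyond*, arXiv:2002.07907 (2020).

[8] M. Visser, Int. J. Mod. Phys. D **12**, 649 (2003).

[9] W. G. Unruh, Phys. Rev. D **51**, 2827 (1995).

[10] R. Brout, S. Massar, R. Parentani and Ph. Spindel, Phys. Rev. D **52**, 4559 (1995).

[11] S. Corley and T. Jacobson, Phys. Rev. D **54**, 1568 (1996).

[12] A. Coutant, R. Parentani and S. Finazzi, Phys. Rev. D **85**, 024021 (2012).

[13] U. Leonhardt and S. Robertson, New J. Phys. **14**, 053003 (2012).

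[14] R. Schützhold and W. G. Unruh, arXiv:1308.2159 (2013).

[15] S. Robertson and R. Parentani, arXiv:1506.02287 (2015).

[16] T. G. Philbin, arXiv:1607.03743 (2016).

[17] S. Trevisan, F. Belgiorno and S. L. Cacciatori, arXiv:2406.04181 (2024).

[18] F. Del Porro, S. Liberati and M. Schneider, arXiv:2604.24861 (2026).

[19] W. G. Unruh and R. Schützhold, Phys. Rev. D **71**, 024028 (2005).

[20] E. T. Akhmedov, T.-L. Chau, P.-M. Ho, H. Kawai, W.-H. Shao and C.-T. Wang, arXiv:2307.12831 (2023).

[21] S. Corley and T. Jacobson, Phys. Rev. D **59**, 124011 (1999).

[22] K. Fredenhagen and R. Haag, Commun. Math. Phys. **127**, 273 (1990).

[23] T. Kato, Studia Math. **31**, 535 (1968).

[24] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[25] A. Couairon et al., Eur. Phys. J. Spec. Top. **199**, 5 (2011).

[26] S. A. Fulling and P. C. W. Davies, Proc. R. Soc. Lond. A **348**, 393 (1976).

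[27] R. Balbinot, A. Fabbri, S. Fagnocchi, A. Recati and I. Carusotto, Phys. Rev. A **78**, 021603 (2008).

[28] C. Barceló, S. Liberati, S. Sonego and M. Visser, Phys. Rev. D **83**, 041501 (2011).
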